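\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[matrix,arrow]{xy}

\title[Gauss map and the delooping of disc embedding spaces]{A Gauss map proof of the smoothing theory delooping of disc embedding spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Ebar}{\overline{\mathrm{Emb}}}
\newcommand{\tEmb}{\mathrm{tEmb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Dbar}{\overline{\mathrm{Diff}}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\hofiber}{\mathrm{hofiber}}
\newcommand{\TOP}{\mathrm{TOP}}
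\newcommand{\PL}{\mathrm{PL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm O}
\newcommand{\VV}{\mathrm V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\hq}{/\!\!/}

\begin{document}

\begin{abstract}
Salvatore and Turchin delooped the spaces of embeddings, framed embeddings, and embeddings modulo immersions of $D^m$ in $D^n$ in terms of topological and PL Stiefel manifolds, compatibly with the little discs actions when $n\neq4$. We give a simpler proof from the same classical smoothing theorem. Budney's monoid of framed knots acts on the contractible space of trivial topological or PL knots, and the chain rule defines a map from the homotopy quotient to an $m$-fold loop space. This one construction gives both $E_{m+1}$-deloopings in both categories. Piecewise smooth maps are never composed with each other, and as a result the compatibility with the operad actions extends to the PL delooping for $n=4$.
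\end{abstract}

\maketitle

\section{Introduction}

Smoothing theory describes spaces of diffeomorphisms and smooth embeddings of discs through the groups $\TOP_n$ and $\PL_n$. The first instance is the equivalence $\Diff_\partial(D^n)\simeq\Omega^{n+1}(\PL_n/\OO_n)$ and its topological analogue for $n\ne4$, due to Morlet, Burghelea--Lashof and Kirby--Siebenmann \cite{Morlet,BL,KS}. Sakai \cite{Sakai}, building on Lashof \cite{Lashof}, found similar formulas for embeddings with $n\geq5$ and $n-m\geq3$. Budney \cite{Budney} constructed geometric actions of little discs operads on diffeomorphisms and framed embeddings. Salvatore and Turchin \cite{ST} extended the formulas to all codimensions and proved that for $n\neq4$ they respect these actions. We give a simpler proof of their three main theorems.

Below, a bar denotes the version modulo immersions, that is, the homotopy fiber of the differential.

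\begin{mainthm}\label{th:a}
For all $n\geq 1$ there are equivalences of $E_{n+1}$-algebras
\[
\Diff_\partial(D^n)\simeq\Omega^{n+1}(\PL_n/\OO_n),\qquad \Dbar_\partial(D^n)\simeq\Omega^{n+1}\PL_n .
\]
For $n\neq4$ the same holds with $\TOP_n$ in place of $\PL_n$.
\end{mainthm}

This is the case $m=n$ of the next theorem. Write $\VV_{n,m}=\OO_n/\OO_{n-m}$, $\VV^t_{n,m}=\TOP_n/\TOP_{n,m}$ and $\VV^{pl}_{n,m}=\PL_n/\PL_{n,m}$.

\begin{mainthm}\label{th:b}
Let $1\leq m\leq n$. Let $V=\VV^{pl}_{n,m}$, or let $n\neq4$ and $V=\VV^t_{n,m}$. Denote by $\star$ the union of the components whose underlying knot is PL, respectively topologically, trivial. Then
\begin{align}
\Emb_\partial(D^m,D^n)^\star&\simeq_{E_m}\Omega^m\hofiber(\VV_{n,m}\to V),\label{b1}\\
\Emb^{fr}_\partial(D^m,D^n)^\star&\simeq_{E_{m+1}}\Omega^{m+1}(V\hq\OO_n),\label{b2}\\
\Ebar_\partial(D^m,D^n)^\star&\simeq_{E_{m+1}}\Omega^{m+1}V.\label{b3}
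\end{align}
If $m=n$, or if $n\neq4$ and $n-m\neq2$, the left-hand sides are the entire spaces. If $n=m+2\neq4$, they consist of the components that are invertible in $\pi_0$.
\end{mainthm}

For $n=4$, Theorems~\ref{th:a} and~\ref{th:b} are proved in \cite{ST} only as equivalences of spaces.

The space $\Emb^{fr}_\partial(D^m,D^n)$ is equivalent to $\Emb^{fr}(S^m,S^n)/\OO_{n+1}$, which carries Hatcher's action of $\OO_{m+1}$ by precomposition. Let $\tEmb(S^m,S^n)$ be the space of locally flat topological embeddings.

\begin{mainthm}\label{th:c}
For $1\leq m\leq n\neq4$ there is an $\OO_{m+1}\times\OO_{n-m}$-equivariant equivalence
\[
\Emb^{fr}(S^m,S^n)^\star/\OO_{n+1}\simeq\Omega^{m+1}\bigl(\tEmb(S^m,S^n)\hq\OO_{n+1}\bigr).
\]
As a map from $\Emb^{fr}_\partial(D^m,D^n)^\star$, it is homotopic to the $E_{m+1}$-equivalence~\eqref{b2}.
\end{mainthm}

Thus Budney's and Hatcher's actions combine into an action of the framed little $(m+1)$-discs operad.

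\subsection{The method and earlier work}

Let $M$ be Budney's monoid modelling the left-hand side of \eqref{b2}. It acts by postcomposition on the contractible space $T$ of trivial topological or piecewise smooth knots. Taking germs at the points of a knot defines a \emph{Gauss map}
\begin{equation}\label{eq:idea}
BM\xleftarrow{\ \simeq\ }T\hq M\xrightarrow{\ \gamma\ }\Omega^m(V\hq\OO_n).
\end{equation}
Smoothing theory shows that $\gamma$ is an equivalence onto a component. Since $\gamma$ is local, it respects the $E_m$-action, and taking loops gives \eqref{b2}. The same argument with the structure group made contractible gives~\eqref{b3}.

The proof in \cite{ST} goes through zigzags of monoids of framed topological embeddings and immersions, followed by a model-categorical comparison of two $E_1$-structures. Diagram \eqref{eq:idea} replaces these steps. In \cite{ST} the PL version of \eqref{b1} is proved separately in seven ranges of $(n,m)$, using among other things the homotopy type of $\TOP_n/\PL_n$ and the Smale conjecture. Here one argument covers all $(n,m)$ and uses neither. We also do without the classification of locally flat immersions of positive codimension.

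Several ingredients are not new. As in \cite{ST}, the deep input is the codimension zero theorem of Burghelea and Lashof \cite{BL}, and for $m=n$ the map $\gamma$ is a version of their map from $\Homeo_\partial(D^n)/\Diff_\partial(D^n)$ to $\Omega^n(\TOP_n/\OO_n)$. The passage from tubes to their cores is Lashof's \cite{Lashof}, and Sakai \cite{Sakai} combined it with the Alexander trick. Lemma~\ref{l:scan} is a form of \cite[Proposition~6.2]{ST}, which we prove by the handle induction familiar from \cite{Smale}. The last step in constructing the equivalence of Theorem~\ref{th:c} follows \cite[Section~13]{ST}. For a related $\infty$-operadic treatment of smoothing theory in codimension zero, see \cite{KK}.

\subsection{Organization of the paper}

Section~\ref{s:conv} fixes the models and states the classical results that we use. Section~\ref{s:square} establishes a homotopy cartesian square. From it, Section~\ref{s:gauss} derives \eqref{b2} and \eqref{b3}, and Section~\ref{s:unframed} derives \eqref{b1}, as equivalences of spaces. Section~\ref{s:proof} checks the operad actions, and Section~\ref{s:sphere} proves Theorem~\ref{th:c}.

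\section{Conventions and prerequisites}\label{s:conv}

We treat two cases simultaneously: the \emph{TOP case}, in which $n\neq4$, and the \emph{PL case}, in which $n$ is arbitrary. Put $k=n-m$. Let $A\subset\R^m$ be the open unit disc, viewed as the axis of $N=A\times\mathring D^k\subset\R^n$. An equivalence is a zigzag of weak equivalences.

\subsection{Families and germs}

Mapping spaces are simplicial sets whose simplices are families of maps. In the TOP case, families depend continuously on the parameter, with the $C^\infty$ topology for smooth maps. In the PL case, a family of PL or piecewise smooth (PD) embeddings is a fiber-preserving PL or PD embedding of total spaces. A family of smooth maps is then required to be smooth over each simplex of some triangulation of the parameter space. We only ever precompose PD families with PL ones and postcompose them with smooth ones. Both operations give PD families.

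Families make sense over any polyhedron. In a quotient space, they are given locally by families of representatives. For a pointed space $Y$ of this kind, $\Omega^mY$ denotes the space of families over $A$ that equal the basepoint outside a compact set. It is identified with the usual loop space of $|Y|$ in the standard way, by pulling back the tautological family along continuous, respectively piecewise affine, maps to $|Y|$. This identification is natural and preserves supports. In the TOP case it preserves the $E_m$-action.

A \emph{germ along} $U\subset\R^m$ is the germ of an open embedding defined near $U$ in $\R^n$. Its \emph{core} is its restriction to $\R^m$. A family of germs is \emph{compactly supported} if it is the identity near $U\setminus C$ for one compact $C\subset U$. The \emph{derivative} of $h$ at $z$ is the germ at $0$ of
\[
d_zh(y)=h(z+y)-h(z).
\]
It satisfies the chain rule $d_z(h'h)=d_{h(z)}h'\circ d_zh$.

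\subsection{The spaces}

${}$

$\bullet$ Let $G\simeq\OO_n$ be the group of germs of diffeomorphisms of $(\R^n,0)$. Let $\TOP_n$, $\PL_n$, $\PD_n$ be the corresponding spaces of germs of homeomorphisms. A second index $m$ means that $\R^m$ is fixed pointwise. Put
\[
(F,K)=(\TOP_n,\TOP_{n,m})\quad\text{or}\quad(\PD_n,\PL_{n,m}),\qquad V=F/K.
\]
The group $G$ acts on $V$ from the left. In the PL case $V\simeq\VV^{pl}_{n,m}$ by (W) below, and this is how $\OO_n$ acts on the PL Stiefel manifold.

$\bullet$ Let $\cE$ be the space of compactly supported topological, respectively PD, germs along $A$ with values in $N$. Let $H\subset\cE$ be the group of topological, respectively PL, germs that fix $A$ pointwise. Define $T$ to be the component of the identity in $\cE/H$. By the chain rule, $h\mapsto(x\mapsto d_xh)$ gives maps
\[
d\colon\cE\to\Omega^mF,\qquad d\colon H\to\Omega^mK,\qquad d\colon\cE/H\to\Omega^mV.
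\]

$\bullet$ A smooth long knot $A\to N$ is \emph{trivial} if it is the core of a point of $T$. This is the usual notion: the knot, or in the PL case its Whitehead approximation, is isotopic to $A$ in the given category. Let $\cK\simeq\Emb_\partial(D^m,D^n)^\star$ be the space of such smooth knots.

$\bullet$ Budney's model for framed embeddings is the monoid of smooth self-embeddings $f$ of $D^m\times D^k$ that are the identity near $\partial D^m\times D^k$. It acts on $\cE/H$ by postcomposition. Let $M\simeq\Emb_\partial^{fr}(D^m,D^n)^\star$ be the submonoid preserving the component $T$. Equivalently, $f\in M$ when the class $[f]$ of its germ lies in $T$.

$\bullet$ The monoid $\overline M\simeq\Ebar_\partial(D^m,D^n)^\star$ consists of pairs $(f,\alpha)$. Here $f\in M$, and $\alpha$ is a homotopy from the differential $Df\colon D^m\times D^k\to\GL_n$ to the constant map $1$, stationary near $\partial D^m\times D^k$. The product is $(f,\alpha)(f',\alpha')=(ff',(\alpha\circ f')\alpha')$. Let $\overline G$ be the contractible group of pairs consisting of $g\in G$ and a path from $Dg(0)$ to $1$. The derivative $d_z(f,\alpha)=(d_zf,\alpha(z))\in\overline G$ again satisfies the chain rule. We let $\overline M$ and $\overline G$ act on $T$ and $V$ through $M$ and $G$.

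\subsection{Classical theorems}

${}$

\smallskip\noindent\textbf{(A) Alexander trick} \cite{Alex}. The group of compactly supported topological or PL homeomorphisms of $N$ is contractible, and so is the subgroup fixing $A$ pointwise.

\smallskip\noindent\textbf{(E) Isotopy extension} \cite{EK,Sieb,Hudson,Palais}. In the topological, PL or smooth category, let $e_t$, $t\in\Delta^p$, be one of the following families in a manifold $Z$ without boundary:
\begin{itemize}
\item[(i)] germs of open embeddings near a compact set;
\item[(ii)] closed embeddings of a manifold without boundary, locally flat as a family and independent of $t$ outside a compact set.
\end{itemize}
Then $e_t=g_te_0$ for a compactly supported family $g_t$ of automorphisms of $Z$ with $g_0=id$.

\smallskip\noindent\textbf{(W) Whitehead approximation} \cite{Whitehead}, \cite[\S\S8--9]{Munkres}. A compact family of PD germs along $U$ can be made PL near a compact set $C\subset U$ by a small PD isotopy, supported over any given neighborhood of $C$. The isotopy is stationary on any given closed subpolyhedron where the family is already PL. (One interpolates linearly, with a cut-off function, between the family and a close secant approximation.) In particular, replacing PD by PL does not change the homotopy types of $\PD_n$, $\PD_{n,m}$ and $\cE$.

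\smallskip
For the last theorem, call a smooth structure $W$ on the germ of $N$ along $A$ a \emph{smoothing} if it is standard outside a compact subset of $A$ and contains the standard $A$ as a smooth submanifold. In the PL case we also require the identity $N\to W$ to be PD. Let $\cE_W\subset\cE$ be the space of germs that are smooth embeddings of $W$. Let $\Phi_W\subset\Omega^mF$ be the space of loops $\psi$ for which the germs $z\mapsto\psi(x)(z-x)$ at $x\in A$ form a family of smooth embeddings of $W$. For the standard smoothing, $\Phi_W=\Omega^mG$.

\smallskip\noindent\textbf{(S) Smoothing theory in codimension zero} \cite{BL}. The square
\[
\xymatrix@R=1.4pc{\cE_W\ar[r]^-d\ar[d]&\Phi_W\ar[d]\\ \cE\ar[r]^-d&\Omega^mF}
\]
is homotopy cartesian. For $m=n$ this is \cite[Theorem~4.2]{BL}. For $m<n$ it is \cite[Theorem~3.1]{BL}, applied to a tubular neighborhood of $A$ in $W$. That theorem compares the relative homotopy sets of immersions modulo embeddings. We have replaced the codimension zero immersions by formal ones \cite{Hirsch,Lees,HP} and omitted their underlying maps to the convex set $N$.

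\subsection{Bar constructions and Budney's action}\label{ss:bar}

For a monoid $Q$ acting on $Y$, put $Y\hq Q=|[q]\mapsto Q^q\times Y|$. Then $Q\hq Q$ is contractible. Suppose that $Q$ is grouplike. Then $Y\to Y\hq Q\to BQ$ is a fiber sequence \cite[Theorem~7.6]{May}, so for the orbit map $Q\to Y$ of a basepoint we have
\begin{equation}\label{eq:orbit}
\hofiber(Q\to Y)\xrightarrow{\ \simeq\ }\hofiber(Q\hq Q\to Y\hq Q)\simeq\Omega(Y\hq Q).
\end{equation}

The spaces $M$ and $\overline M$ are monoids in $E_m$-algebras, and Budney's action is the resulting action of $E_m\otimes E_1\simeq E_{m+1}$ \cite{Dunn}, \cite[Theorem~5.1.2.2]{Lurie}. For grouplike $Q$, the $E_1$-equivalence $Q\simeq\Omega BQ$ is natural and compatible with products \cite{Segal}. Write $\Omega^m_0X$ for the base component of $\Omega^mX$. For a grouplike monoid $Q$ in $E_m$-algebras we therefore have
\begin{equation}\label{eq:loop}
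BQ\simeq_{E_m}\Omega^m_0X\quad\Longrightarrow\quad Q\simeq_{E_{m+1}}\Omega^{m+1}X.
\end{equation}

\section{A homotopy cartesian square}\label{s:square}

\begin{lemma}\label{l:T}
The space $T$ is contractible.
\end{lemma}

\begin{proof}
In the PL case, (W) lets us replace PD germs by PL ones. A simplex of $\cE/H$ is then determined by its core, which is a locally flat family of long knots. By (E)(ii), $T$ is the quotient of the first group in (A) by the second.
\end{proof}

For $U\subset\R^m$, let $H(U)$ be the group of compactly supported topological, respectively PL, germs along $U$ that fix $\R^m$ pointwise. Thus $H=H(A)$. Let $\R^j_+\subset\R^j\subset\R^m$ be the closed half-space bounded by $\R^{j-1}$.

\begin{lemma}\label{l:scan}
\textup{(a)} For $1\leq j\leq m$, the image of the restriction $H(\R^j_+)\to H(\R^{j-1})$ contains the identity component.

\textup{(b)} For $0\leq j\leq m$ and every nonempty convex open $U\subset\R^j$, the derivative is an equivalence from $H(U)$ to the space $\Map_c(U,K)\simeq\Omega^jK$ of compactly supported maps.
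\end{lemma}

\begin{proof}
(a) It suffices to lift a simplex $h_t$ with $h_0=id$. Choose a cube $C\subset\R^j_+$ whose bottom face contains the support of $h_t$ in its interior. Extend $h_t$ by the identity to a germ along $\partial C$. By (E)(i), this germ extends to a compactly supported family $g_t$ of homeomorphisms of $\R^n$. Apply (E)(ii) to $g_t^{-1}|_{\R^m\setminus\partial C}$ in $\R^n\setminus\partial C$. We obtain $g'_t$, equal to the identity near $\partial C$, such that $g_tg_t'$ fixes $\R^m$. The lift is $g_tg'_t$ near $C$ and the identity along the rest of $\R^j_+$.

(b) Enlarging $U$ to $\R^j$ is an equivalence on both sides. Indeed, a PL isotopy of $\R^j$ can compress any compact set into $U$ while fixing a given compact subset of $U$, and one conjugates or reparametrizes by it. So one choice of $U$ suffices for each $j$.

The case $j=0$ is the definition of $K$. For $j>0$ take $U$ to be the open half-space and consider
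\[
\xymatrix@R=1.4pc{H(U)\ar[r]\ar[d]&H(\R^j_+)\ar[r]\ar[d]&H(\R^{j-1})\ar[d]\\
\Map_c(U,K)\ar[r]&\Map_c(\R^j_+,K)\ar[r]&\Map_c(\R^{j-1},K).}
\]
The bottom row is a path fibration up to homotopy. The top row is a fiber sequence by (a), since a homomorphism of simplicial groups whose image contains the identity component is a Kan fibration. Both middle terms are contractible, because any compact support can be translated out of $\R^j_+$. The claim follows by induction.
\end{proof}

Let $\cE_W^\star\subset\cE_W$ be the preimage of $T$.

\begin{proposition}\label{p:square}
For every smoothing $W$, the following squares are homotopy cartesian:
\[
\xymatrix@R=1.4pc{\cE^\star_W\ar[r]^-d\ar[d]&\Phi_W\ar[d]\\ T\ar[r]^-d&\Omega^mV,}\qquad
\xymatrix@R=1.4pc{M\ar[r]^-d\ar[d]&\Omega^mG\ar[d]\\ T\ar[r]^-d&\Omega^mV,}\qquad
\xymatrix@R=1.4pc{\overline M\ar[r]^-d\ar[d]&\Omega^m\overline G\ar[d]\\ T\ar[r]^-d&\Omega^mV.}
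\]
\end{proposition}

\begin{proof}
The derivative maps the fibration $\cE\to\cE/H$ to the fibration $\Omega^mF\to\Omega^mV$. On fibers it is $hH\to dh\cdot\Omega^mK$, which is an equivalence by Lemma~\ref{l:scan}. The two fibrations thus form a homotopy cartesian square. Stacking (S) on top of it and restricting to the component $T$ gives the first square.

For the standard $W$, the map $M\to\cE^\star_W$ is an equivalence, by shrinking the factor $D^k$. This gives the second square. Finally, $\overline M$ and $\Omega^m\overline G$ are equivalent to the homotopy fibers of the compatible maps from $M$ and $\Omega^mG$ to $\Omega^m\GL_n$. Hence $\overline M\simeq M\times^h_{\Omega^mG}\Omega^m\overline G$, which gives the third.
\end{proof}

\section{The Gauss map}\label{s:gauss}

Define $\gamma_q\colon M^q\times T\to\Omega^m(G^q\times V)$ by
\[
\gamma_q(f_q,\dots,f_1,e)(x)=(d_{z_q}f_q,\dots,d_{z_1}f_1,d_xe),\qquad z_1=e(x),\quad z_{i+1}=f_i(z_i).
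\]
By the chain rule, these maps commute with the faces and degeneracies of the bar constructions. Realizing them and composing with the natural map $|\Omega^mY_\bullet|\to\Omega^m|Y_\bullet|$, we obtain
\[
\gamma\colon T\hq M\longrightarrow\Omega^m(V\hq G).
\]
The same formula defines $\bar\gamma\colon T\hq\overline M\to\Omega^m(V\hq\overline G)$.

\begin{proposition}\label{p:gauss}
The monoids $M$ and $\overline M$ are grouplike, and $\gamma$ and $\bar\gamma$ are equivalences onto the base components.
\end{proposition}

\begin{proof}
We use only Proposition~\ref{p:square}, the chain rule and the contractibility of $T$, so the argument is the same with or without bars. The square
\[
\xymatrix@R=1.4pc@C=4.5pc{M\ar[r]^-{f\mapsto([f],df)}\ar[d]&T\times\Omega^mG\ar[d]\\ T\ar[r]^-{e\mapsto(e,de)}&T\times\Omega^mV}
\]
is homotopy cartesian. A vertex $u\in M$ acts on it, the action on the right column being
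\[
u(e,\phi)=\bigl(ue,\ x\mapsto d_{e(x)}u\cdot\phi(x)\bigr).
\]
This action covers the equivalence $u\colon T\to T$ and is invertible on fibers. So $u$ acts by equivalences on three corners, and hence on $M$. Therefore $\pi_0M$ is a group.

The formula for $\gamma$ also defines a map $M\hq M\to\Omega^m(G\hq G)$, compatible with $\gamma$ and extending $d\colon M\to\Omega^mG$. Hence \eqref{eq:orbit} identifies $\Omega\gamma$ with the map
\begin{equation}\label{eq:fibers}
\hofiber(M\to T)\longrightarrow\Omega^m\hofiber(G\to V)
\end{equation}
induced by $d$. This is an equivalence by Proposition~\ref{p:square}. Since $T\hq M$ is connected, we are done.
\end{proof}

The spaces $T$ and $\overline G$ are contractible, so we have obtained
\begin{equation}\label{eq:zigzag}
\begin{gathered}
BM\xleftarrow{\ \simeq\ }T\hq M\xrightarrow{\ \simeq\ }\Omega_0^m(V\hq G)\xleftarrow{\ \simeq\ }\Omega_0^m(V\hq\OO_n),\\
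B\overline M\xleftarrow{\ \simeq\ }T\hq\overline M\xrightarrow{\ \simeq\ }\Omega_0^m(V\hq\overline G)\xleftarrow{\ \simeq\ }\Omega_0^mV.
\end{gathered}
\end{equation}
Taking loops gives \eqref{b2} and \eqref{b3} as equivalences of spaces.

\section{Unframed embeddings}\label{s:unframed}

An unframed knot may have a nontrivial normal bundle, which is why we allowed arbitrary smoothings. Let $V^d\simeq\VV_{n,m}$ be the space of germs of smooth embeddings $(\R^m,0)\to(\R^n,0)$. Let $T^s\subset T$, $F^s\subset F$ and $V^s\subset V$ consist of the families whose cores are families of smooth embeddings.

\begin{lemma}\label{l:core}
The core maps $V^s\to V^d$ and $T^s\to\cK$ are equivalences.
\end{lemma}

The map $\VV_{n,m}\to V$ in \eqref{b1} is $V^d\simeq V^s\subset V$.

\begin{proof}
In the TOP case both maps are isomorphisms, so consider the PL case. The first map is $G$-equivariant with homogeneous base. Its fiber $\PD_{n,m}/\PL_{n,m}$ is contractible by (W).

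The second map is a fiber bundle by smooth isotopy extension. Fix $e\in\cK$ and a smooth germ $u$ along $A$ with core $e$, with no condition on its support. A compact family in the fiber over $e$ is represented on each simplex by germs $uh$. Here $h$ is PD, fixes $A$, and equals $u^{-1}$ outside one compact set $C$. Choose a compact convex polyhedron $C'\subset A$ containing $C$ in its interior.

By (W), an isotopy compactly supported in $A\setminus C$ changes $u^{-1}$ into a germ $a$ that is PL near $\partial C'$. This moves our family into $Y/H(\mathring C')$, where $Y$ is the space of all $h$ that agree with $a$ near $A\setminus\mathring C'$. By (W) again, $Y$ is equivalent to its subspace of germs that are PL near $C'$. This subspace is a single free orbit of $H(\mathring C')$. Thus $Y/H(\mathring C')$ is contractible, and the family is null-homotopic in the fiber.
\end{proof}

\begin{lemma}\label{l:bundle}
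Let $\xi$ be a $k$-plane bundle over $A$, trivialized outside a compact set. If its clutching class in $\pi_{m-1}\OO_k$ vanishes in $\pi_{m-1}K$, then $\xi$ is the normal bundle of $A$ in some smoothing $W$.
\end{lemma}

\begin{proof}
We may work over $\R^m$ and rescale at the end. The total space of $\xi$ is glued from trivial charts over $\{x_m<-1\}$ and $\{x_m>-2\}$ by
\[
b(x,v)=(x,\beta(x_1,\dots,x_{m-1})v),
\]
where $\beta\colon\R^{m-1}\to\OO_k$ is smooth and compactly supported. In the TOP case put $b'=b$. In the PL case, use (W) over a compact part of $\{|x_m|<1\}$ to change $b$ into a germ $b'$ that is PL near $\R^{m-1}$.

The derivative of $b'$ along $\R^{m-1}$ represents the image of $\beta$ in $\pi_{m-1}K$. By both parts of Lemma~\ref{l:scan}, the germ of $b'$ along $\R^{m-1}$ extends to some $b''\in H(\R^m_+)$. Define a germ of a homeomorphism $\R^n\to\xi$ as follows. In the first chart it is the identity. In the second it is $b'$ for $x_m\leq0$ and $b''$ for $x_m\geq0$. It agrees with the trivialization outside a compact set, and in the PL case it is PD. Let $W$ be the pulled-back smooth structure.
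\end{proof}

\begin{proposition}\label{p:unframed}
The derivative induces an equivalence $T^s\to T\times^h_{\Omega^mV}\Omega^mV^s$.
\end{proposition}

\begin{proof}
We compare the homotopy fiber of $T^s\to\Omega^mV^s$ over a point $\phi$ with that of $T\to\Omega^mV$ over its image. Both are empty unless $\phi$ is null-homotopic in $V$, so assume that it is. Then $\phi$ lifts to $\Omega^mF^s$.

Let $\xi$ be the normal bundle of the core of $\phi$. Its clutching class is the image of this core under the boundary map of the fibration $G\to V^d$. That fibration maps to $F^s\to V^d$, whose fiber is equivalent to $K$. Since the core lifts to $F^s$, the clutching class vanishes in $\pi_{m-1}K$.

Take $W$ as in Lemma~\ref{l:bundle}. The core of $\phi$ is then the core of some $\psi\in\Phi_W$, and by Lemma~\ref{l:core} we may assume $\phi=[\psi]$. Consider
\[
\xymatrix@R=1.4pc{\cE_W^\star\ar[r]\ar[d]&T^s\ar[r]\ar[d]&T\ar[d]\\ \Phi_W\ar[r]&\Omega^mV^s\ar[r]&\Omega^mV.}
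\]
The outer rectangle is homotopy cartesian by Proposition~\ref{p:square}. So is the left square. Indeed, replace the middle column by $\cK\to\Omega^mV^d$, using Lemma~\ref{l:core}. By the tubular neighborhood theorem, the horizontal fibers over $e$ and $de$ are both equivalent to the space of isomorphisms from $\xi$ to the normal bundle of $e$ that are standard outside a compact set. Hence the three vertical homotopy fibers, over $\psi$ and its images, are equivalent.
\end{proof}

Since $T$ is contractible, we obtain \eqref{b1} as an equivalence of spaces:
\begin{equation}\label{eq:zigzag2}
\cK\xleftarrow{\ \simeq\ }T^s\xrightarrow{\ \simeq\ }T\times^h_{\Omega^mV}\Omega^mV^s\xleftarrow{\ \simeq\ }\Omega^m\hofiber(V^s\to V).
\end{equation}

\section{Proof of Theorems~\ref{th:a} and~\ref{th:b}}\label{s:proof}

By \eqref{eq:loop}, it remains to promote \eqref{eq:zigzag} and \eqref{eq:zigzag2} to $E_m$-equivalences and to identify the components marked by~$\star$.

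\subsection{TOP part}

Extend a little disc $L(x)=a+\lambda x$ to $\hat L=L\times id_{\R^k}$. A configuration of little discs acts on $M$, $\overline M$ and $T$ by conjugating the $i$-th argument with $\hat L_i$ and extending by the identity. The products and the actions on $T$ are maps of $E_m$-algebras. Hence so is $T\hq M\to BM$.

Let $\lambda\in R=(0,\infty)$ act on $G$, $\overline G$ and $V$ by conjugation with the linear part of $\hat L$. Then
\[
d_{\hat Lz}(\hat Lh\hat L^{-1})=\lambda\cdot d_zh.
\]
Therefore $\gamma_q$ is a map of $E_m$-algebras, provided that $\Omega^mY$, for $Y=G^q\times V$, carries the twisted action $(L\cdot\phi)(Lx)=\lambda\cdot\phi(x)$. The twist is removed by the natural equivalences of pointed $R$-spaces
\[
Y\longrightarrow\Map(R,Y)\longleftarrow Y_{\mathrm{triv}}.
\]
The first sends $y$ to $(r\mapsto r\cdot y)$, and the second is the inclusion of constant maps. Here $R$ acts on the middle term by translating the argument, and trivially on the last. The same applies to $\bar\gamma$. This proves \eqref{b2} and \eqref{b3}.

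The usual action on unframed knots uses the homothety $\hat L(x,v)=(Lx,\lambda v)$. With this $\hat L$ the same argument applies to \eqref{eq:zigzag2}, which proves \eqref{b1}.

All these maps commute with conjugation by $\OO_m\times\OO_k$, so we also recover the equivariant refinement \cite[Theorem~11.1]{ST}.

\subsection{Path-components}\label{ss:comp}

For $m=n$ every knot is trivial, by (A) and (W). Let $n\neq4$. The classical unknotting theorems say that a smooth long knot is PL trivial in each of the following cases:
\begin{itemize}
\item $k\geq3$ \cite{Zeeman};
\item $k=1$, by the smooth Schoenflies theorem (see \cite[\S9]{Milnor} for $n\geq5$);
\item $k=2$ and the complement is a homotopy circle \cite{Papa,Levine,Wall,Shaneson}.
\end{itemize}
A PL trivial knot is topologically trivial, and a topologically trivial knot is invertible by the TOP part of \eqref{b1}. For $k=2$, an invertible knot is PL trivial by the following standard argument. The infinite cyclic cover of the complement of a connected sum is equivalent to the wedge of the covers for the summands. So for an invertible knot this cover is contractible, and the complement is a homotopy circle.

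Finally, $\pi_0M$ and $\pi_0\overline M$ are groups, and an invertible framed knot or knot modulo immersions has an invertible underlying knot. This proves the last two sentences of Theorem~\ref{th:b}.

\subsection{PL part}

Let $n\neq4$. Forgetting the piecewise structure maps the PL versions of \eqref{eq:zigzag} and \eqref{eq:zigzag2} to the TOP versions. By Subsection~\ref{ss:comp}, this is an equivalence at the left ends, and hence at the right ends. There it is an $m$-fold loop map, so it is an $E_m$-equivalence. The PL part thus follows from the TOP part.

The next argument works for every $n$, but we need it only for $n=4$. Let $\cD$ be the colored operad whose colors are the round open discs in $\R^m$. It has one operation $(U_1,\dots,U_r)\to U$ whenever the $U_i$ are disjoint and contained in $U$. Restriction along the rescaling map $\cD\to E_m$ is fully faithful on $\infty$-categories of algebras \cite[Theorem~5.4.5.9]{Lurie}; see \cite[Section~2]{CC} for this formulation.

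For each disc $U=L(A)$, repeat our constructions with $(\hat L(N),U)$ in place of $(N,A)$. A single map $\hat L$ is both smooth and PL, so \eqref{eq:zigzag} and \eqref{eq:zigzag2} remain equivalences for every $U$. Gluing elements with disjoint supports makes their terms into $\cD$-algebras. The derivative is local, so their arrows are maps of $\cD$-algebras. The two ends of each zigzag are, by rescaling, equivalent to the restrictions of the given $E_m$-algebras. By full faithfulness, these $E_m$-algebras are equivalent. \qed

\section{Proof of Theorem~\ref{th:c}}\label{s:sphere}

We work in the TOP case and put $\Gamma=\OO_{n+1}$. Let $\cT$ be the $\Homeo(S^n)$-orbit of the equator in $\tEmb(S^m,S^n)$. By (E) it is a union of components. Let $\cM\simeq\Emb^{fr}(S^m,S^n)^\star$ be the space of germs along $S^m$ of smooth open embeddings into $S^n$ whose core lies in $\cT$. The group $\Gamma$ acts by postcomposition, and $\OO_{m+1}\times\OO_k$ by precomposition.

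For $x\in S^m$, let $G_x$ be the space of germs at $x$ of local diffeomorphisms of $S^n$. Let $V_x$ be the space of germs at $x$ of locally flat embeddings $S^m\to S^n$. These form bundles over $S^m$, whose spaces of sections we denote by $\Sect(G)$ and $\Sect(V)$. Fix $x_0\in S^m$ and a diffeomorphism $(N,A)\cong(S^n\setminus x_0,S^m\setminus x_0)$ that is stereographic near $0$.

\begin{lemma}\label{l:point}
The maps $\Gamma\to G_x$ and $\cT\to V_x$ are equivalences. The second is a fibration with fiber $T$.
\end{lemma}

\begin{proof}
The first claim holds because $\Gamma$ is the frame bundle of $S^n$. By Kister and Kuiper--Lashof \cite{Kister,KL}, every simplex of $\TOP_n$ is the germ of a family of homeomorphisms of $\R^n$. If the simplex lies in $\TOP_{n,m}$, the family can be chosen to fix $\R^m$.

Hence $\Homeo(S^n)$ acts transitively on $V_x$, and $\cT\to V_x$ is a surjective fibration. Suppose that $h|_{S^m}$ is standard near $x$. Extend the germ of $h$ at $x$ to a homeomorphism $g$ fixing $S^m$. Then $hg^{-1}$ defines the same knot and is the identity near $x$. So the fiber is $T$, which is contractible.
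\end{proof}

\begin{lemma}\label{l:sphere}
Taking germs gives an equivalence $\cM\to\cT\times^h_{\Sect(V)}\Sect(G)$.
\end{lemma}

\begin{proof}
The spaces $\cM$ and $\Sect(G)$ fiber over $G_{x_0}\simeq\Gamma$, while $\cT$ and $\Sect(V)$ fiber over $V_{x_0}$. By $\Gamma$-equivariance, it suffices to consider the square of fibers over the standard germs. Its two section spaces fiber over the space of underlying pointed maps $S^m\to S^n$. We may pull both back to the contractible space of maps $A\to N$ that are standard outside a compact set, since the two knot spaces land there. The resulting square is equivalent to the second square of Proposition~\ref{p:square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:c}]
Let $E\Gamma\supset\Gamma$ be the infinite join, with its left and right $\Gamma$-actions. Put $\widetilde\cT=E\Gamma\times\cT$ and $X=\Gamma\backslash\widetilde\cT=\cT\hq\Gamma$. The fiber over the basepoint of $X$ is $\Gamma\subset\widetilde\cT$. The group $\OO_{m+1}\times\OO_k$ acts on $E\Gamma$ through the right action, and it preserves this fiber.

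The germ map $\cT\to\Sect(V)$ factors through the constant maps $\cT\to\Map(S^m,\cT)$. So Lemmas~\ref{l:point} and~\ref{l:sphere} give equivalences, equivariant for both groups,
\begin{equation}\label{eq:sphere}
\cM\xrightarrow{\ \simeq\ }\cT\times^h_{\Sect(V)}\Sect(G)\xleftarrow{\ \simeq\ }\widetilde\cT\times^h_{\Map(S^m,\widetilde\cT)}\Map(S^m,\Gamma)=:P.
\end{equation}
A homotopy starting at a constant map is a map from the cone. Thus $P$ is the space of maps of pairs $(D^{m+1},S^m)\to(\widetilde\cT,\Gamma)$. Its projection to $\Omega^{m+1}X$ is a principal bundle with group $\Map(D^{m+1},\Gamma)\simeq\Gamma$. Hence
\[
\cM/\Gamma\simeq P/\Gamma\simeq\Omega^{m+1}X
\]
equivariantly for $\OO_{m+1}\times\OO_k$.

We now compare this with \eqref{b2}. At $x=-x_0$ we have equivalences
\[
V\hq G\leftarrow V\hq\OO_n\to V_x\hq\Gamma\leftarrow X,
\]
which identify the two targets. Dividing \eqref{eq:sphere} by $\Gamma$ is equivalent to requiring all data to be standard at $x_0$. On $M$, our equivalence therefore reads
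\begin{multline*}
M\simeq\hofiber(M\to T)\longrightarrow\Sect_c\bigl(A;\hofiber(G_x\to V_x)\bigr)\\
\simeq\Omega^m\hofiber(\Gamma\to\cT)\simeq\Omega^m\Omega X,
\end{multline*}
where $\Sect_c$ denotes compactly supported sections and the arrow takes germs. We orient the chart so that the identification $\Omega^m\Omega=\Omega^{m+1}$ agrees with the one in \eqref{b2}.

By \eqref{eq:fibers}, the equivalence \eqref{b2} is given by the same arrow. The only difference is that it trivializes the pointed bundle with fibers $\hofiber(G_x\to V_x)$ by translations, rather than by Lemma~\ref{l:point}. The two trivializations agree at $-x_0$, by our identification of the targets. Since $A$ is contractible, they are homotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alex} J. W. Alexander. On the deformation of an $n$-cell. \emph{Proc. Nat. Acad. Sci. USA} 9 (1923), 406--407.

\bibitem{Budney} R. Budney. Little cubes and long knots. \emph{Topology} 46 (2007), 1--27.

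\bibitem{BL} D. Burghelea, R. Lashof. The homotopy type of the space of diffeomorphisms.~I. \emph{Trans. Amer. Math. Soc.} 196 (1974), 1--36.

\bibitem{CC} D. Calaque, V. Carmona. Algebras over not too little discs. arXiv:2407.18192.

\bibitem{Dunn} G. Dunn. Tensor product of operads and iterated loop spaces. \emph{J. Pure Appl. Algebra} 50 (1988), 237--258.

\bibitem{EK} R. D. Edwards, R. C. Kirby. Deformations of spaces of imbeddings. \emph{Ann. of Math.} 93 (1971), 63--88.

\bibitem{HP} A. Haefliger, V. Po\'enaru. La classification des immersions combinatoires. \emph{Publ. Math. IH\'ES} 23 (1964), 75--91.

\bibitem{Hirsch} M. W. Hirsch. Immersions of manifolds. \emph{Trans. Amer. Math. Soc.} 93 (1959), 242--276.

\bibitem{Hudson} J. F. P. Hudson. Extending piecewise-linear isotopies. \emph{Proc. London Math. Soc.} 16 (1966), 651--668.

\bibitem{KS} R. C. Kirby, L. C. Siebenmann. \emph{Foundational essays on topological manifolds, smoothings, and triangulations.} Ann. of Math. Studies 88, Princeton, 1977.

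\bibitem{Kister} J. M. Kister. Microbundles are fibre bundles. \emph{Ann. of Math.} 80 (1964), 190--199.

\bibitem{KK} M. Krannich, A. Kupers. $\infty$-operadic foundations for embedding calculus. arXiv:2409.10991.

\bibitem{KL} N. H. Kuiper, R. K. Lashof. Microbundles and bundles. I, II. \emph{Invent. Math.} 1 (1966), 1--17, 243--259.

\bibitem{Lashof} R. Lashof. Embedding spaces. \emph{Illinois J. Math.} 20 (1976), 144--154.

\bibitem{Lees} J. A. Lees. Immersions and surgeries of topological manifolds. \emph{Bull. Amer. Math. Soc.} 75 (1969), 529--534.

\bibitem{Levine} J. Levine. Unknotting spheres in codimension two. \emph{Topology} 4 (1965), 9--16.

\bibitem{Lurie} J. Lurie. \emph{Higher Algebra.} 2017.

\bibitem{May} J. P. May. \emph{Classifying spaces and fibrations.} Mem. Amer. Math. Soc. 155, 1975.

\bibitem{Milnor} J. Milnor. \emph{Lectures on the $h$-cobordism theorem.} Princeton, 1965.

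\bibitem{Morlet} C. Morlet. Isotopie et pseudo-isotopie. \emph{C. R. Acad. Sci. Paris} 266 (1968), A559--A560.

\bibitem{Munkres} J. R. Munkres. \emph{Elementary differential topology.} Revised edition, Ann. of Math. Studies 54, Princeton, 1966.

\bibitem{Palais} R. S. Palais. Local triviality of the restriction map for embeddings. \emph{Comment. Math. Helv.} 34 (1960), 305--312.

\bibitem{Papa} C. D. Papakyriakopoulos. On Dehn's lemma and the asphericity of knots. \emph{Ann. of Math.} 66 (1957), 1--26.

\bibitem{Sakai} K. Sakai. Deloopings of the spaces of long embeddings. \emph{Fund. Math.} 227 (2014), 27--34.

\bibitem{ST} P. Salvatore, V. Turchin. On the smoothing theory delooping of disc diffeomorphism and embedding spaces. arXiv:2407.14699.

\bibitem{Segal} G. Segal. Categories and cohomology theories. \emph{Topology} 13 (1974), 293--312.

\bibitem{Shaneson} J. L. Shaneson. Embeddings with codimension two of spheres in spheres and $H$-cobordisms of $S^1\times S^3$. \emph{Bull. Amer. Math. Soc.} 74 (1968), 972--974.

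\bibitem{Sieb} L. C. Siebenmann. Deformation of homeomorphisms on stratified sets. \emph{Comment. Math. Helv.} 47 (1972), 123--163.

\bibitem{Smale} S. Smale. The classification of immersions of spheres in Euclidean spaces. \emph{Ann. of Math.} 69 (1959), 327--344.

\bibitem{Wall} C. T. C. Wall. Unknotting tori in codimension one and spheres in codimension two. \emph{Proc. Cambridge Philos. Soc.} 61 (1965), 659--664.

\bibitem{Whitehead} J. H. C. Whitehead. On $C^1$-complexes. \emph{Ann. of Math.} 41 (1940), 809--824.

\bibitem{Zeeman} E. C. Zeeman. Unknotting combinatorial balls. \emph{Ann. of Math.} 78 (1963), 501--526.

\end{thebibliography}
\end{document}
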